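\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\diff}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Fluctuations of the Spectral Form Factor in Circular $\beta$-Ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The spectral form factor of a random matrix is expected to be exponentially distributed at each large time. For the circular $\beta$-ensemble with general $\beta$, this was known at times that are small compared with the number $N$ of eigenvalues. We prove it for every $\beta>0$ up to any fixed multiple of $N$, except at bounded distance from the times $mN$ with $0<4m^2<\beta$. In fact, the normalized traces at distinct times converge to independent complex Gaussians. We also determine the order of the mean form factor. At the exceptional times the traces obey a separate limit law, which we show is not Gaussian when $\beta>8m^2$.
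\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Motivation}
In 1962, Dyson \cite{Dyson} modeled the energy levels of a complex system by $N$ points $e^{i\theta_1},\dots,e^{i\theta_N}$ with joint density proportional to
\begin{equation}\label{density}
\prod_{1\le h<j\le N}|e^{i\theta_h}-e^{i\theta_j}|^{\beta}.
\end{equation}
This is the circular $\beta$-ensemble. It is defined for all $\beta>0$, and for $\beta=2$ it describes the eigenvalues of a Haar distributed unitary matrix. Its traces are the exponential sums
\[
T_k=\sum_{j=1}^{N}e^{ik\theta_j},\qquad k\in\mathbb{N},
\]
and $|T_k|^2/N$ is the spectral form factor at time $k$. At the Heisenberg time $k=N$, the wavelength of the exponential equals the mean spacing of the points. For $\beta=2$ the form factor has mean $\min\{k/N,1\}$, the function that Montgomery \cite{Montgomery} met in the pair correlation of the zeros of $\zeta(s)$.

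Prange \cite{Prange} emphasized that the form factor of a single spectrum does not settle down to its mean. One expects $T_k$ to behave like the endpoint of a planar random walk, so that $|T_k|^2$ should be exponentially distributed. Our aim is to answer the following question for arbitrary $\beta$.

\begin{problem}
Let $\beta>0$, and let $k$ be of the order of $N$. Does $|T_k|^2/\E|T_k|^2$ tend to the exponential distribution as $N\to\infty$?
\end{problem}

\subsection{A Brief Survey of Limit Laws for Traces}
When $\beta=2$, the traces of fixed powers are asymptotically independent Gaussians by a theorem of Diaconis--Shahshahani \cite{DS}. Growing powers were treated by Diaconis--Evans \cite{DE}, Rains \cite{Rains} and Soshnikov--Wu \cite{SW}. For the distribution of the form factor in the classical ensembles, see also Kunz \cite{Kunz} and Haake--Sommers--Weber \cite{HSW}. These works use group characters or determinantal and Pfaffian formulas, which are special to $\beta\in\{1,2,4\}$.

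For general $\beta$, Jiang--Matsumoto \cite{JM} used Jack polynomials to bound the mixed moments of traces of total degree at most $N$. Their bounds give the Gaussian limit of $T_k$ when $k=o(N)$. Webb \cite{Webb} obtained rates of convergence for small powers, and Lambert \cite{Lambert} proved a central limit theorem for mesoscopic linear statistics. Aguirre--Soshnikov--Sumpter \cite{ASS} studied pair statistics for all $\beta$, but reached the scale of the mean spacing only for $\beta=2$. To our knowledge, no limit law for $T_k$ with $k\asymp N$ was known for any $\beta\notin\{1,2,4\}$.

There is also a reason to doubt the exponential law at certain times. As $\beta$ grows, the points come close to forming a lattice. The harmonic fluid theory of Haldane \cite{Haldane} predicts that, in units of the mean spacing, the pair correlation contains terms $x^{-4m^2/\beta}\cos(2\pi mx)$. See Forrester \cite{Forrester} for exact results at special values of $\beta$. When $4m^2\le\beta$, such a term makes the mean form factor singular at $k=mN$.

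\subsection{The Gaussian Law}
Our main result answers the Problem affirmatively, except possibly at bounded distance from finitely many multiples of $N$. A standard complex Gaussian has density $\pi^{-1}e^{-|z|^2}$.

\begin{theorem}\label{main}
Fix $\beta>0$, $A\ge1$ and $d\in\mathbb{N}$. Let $k_1,\dots,k_d\le AN$ be distinct positive integers depending on $N$. Suppose that, as $N\to\infty$,
\begin{equation}\label{nonres}
|k_h-mN|\to\infty\quad\text{for all $1\le h\le d$ and all integers $m\ge0$ with $4m^2<\beta$}.
\end{equation}
Then the variables $T_{k_h}/(\E|T_{k_h}|^2)^{1/2}$ converge jointly in distribution to independent standard complex Gaussians. In particular, for every $\lambda\ge0$,
\[
\lim_{N\to\infty}\Prob\big(|T_{k_1}|^2>\lambda\,\E|T_{k_1}|^2\big)=e^{-\lambda}.
\]
\end{theorem}

The proof requires the size of the normalizing factor.

\begin{theorem}\label{variance}
Fix $\beta>0$ and $A\ge1$, and let $k\le AN$ be sufficiently large. Let $m$ be an integer nearest to $k/N$, and put $J=1+|k-mN|$. Then
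\[
\E|T_k|^2\asymp_{\beta,A}
\begin{cases}
k&\text{if $m=0$ or $4m^2>\beta$},\\
N\log(2+N/J)&\text{if $4m^2=\beta$},\\
N(N/J)^{1-4m^2/\beta}&\text{if $0<4m^2<\beta$}.
\end{cases}
\]
\end{theorem}

\begin{remark}
For $\beta\le4$, condition \eqref{nonres} says only that $k_h\to\infty$. For every $\beta$, the Gaussian law continues to hold inside the peaks of Theorem \ref{variance} as long as $J\to\infty$, however slowly. On a logarithmic peak it holds even when $J=1$.
\end{remark}

\begin{remark}
The times in Theorem \ref{main} need only be distinct. Thus the form factor takes asymptotically independent values at consecutive times.
\end{remark}

\subsection{Resonant Times}
Bounded $k$ is covered by \cite{JM}. The other times excluded by \eqref{nonres} behave as follows.

\begin{theorem}\label{resonant}
Fix $m\in\mathbb{N}$, $j\in\mathbb{Z}$ and $\beta>4m^2$. Then $N^{2m^2/\beta-1}T_{mN+j}$ converges in distribution, together with its second absolute moment, to a random variable $W$ with $0<\E|W|^2<\infty$. For some $c>0$ and all $t\ge1$,
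\[
\Prob(|W|>t)\ll\exp\big(-ct^{\beta/(4m^2)}\big).
\]
In particular, the exponential law fails at the time $mN+j$ if $\beta>8m^2$.
\end{theorem}

\begin{remark}
We expect $W$ to be non-Gaussian for $4m^2<\beta\le8m^2$ as well, but we do not prove this. Nor do we treat unbounded ratios $k/N$.
\end{remark}

\subsection{Structure of the Paper}
Section \ref{outline} describes the method. Section \ref{prelim} introduces the Pr\"ufer phases and estimates the Fourier coefficients of their exponentials. Theorem \ref{variance} is proved in Section \ref{moments}. Section \ref{concentration} contains a law of large numbers for quadratic sums of these coefficients, from which we deduce Theorem \ref{main} in Section \ref{mainproof}. Theorem \ref{resonant} is proved in Section \ref{resproof}.

\section{Outline of the Proofs and Future Directions}\label{outline}
We use the model of Killip--Nenciu \cite{KN} and Killip--Stoiciu \cite{KS}. It realizes the points \eqref{density} as the solutions of $e^{iN\theta}u_N(\theta)=\omega$, where the unimodular function $u_n$ is built from independent random variables, one for each step $n$. Let $Z_n(\ell,j)$ be the $j$-th Fourier coefficient of $u_n^\ell$. An explicit formula expresses $T_k$ through the coefficients $Z_N(m,k-mN)$. Up to a deterministic factor, each of them is a martingale in $n$. To first order, its increment is a multiple of
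\[
\overline{g_n}\,Z_n(m+1,j-n)-g_nZ_n(m-1,j+n),\qquad j=k-mN,
\]
with $g_n$ Gaussian. It therefore suffices to show that sums such as $\sum_n|Z_n(m+1,j-n)|^2$ are close to their means.

In this sum both the function and the frequency vary with $n$, so Parseval's identity does not apply directly. However, the martingale property makes $\E|Z_n(\ell,j)|^2$ almost increasing in $n$. This gives a Bessel inequality along moving frequencies (Lemma \ref{bessel}), which lets us work at every prescribed $k$. It also lets us freeze $u_n$ on short blocks of steps. The frozen sums are averages over the circle, and they concentrate by the Gaussian Poincar\'e inequality.

Several ingredients have precedents. Killip \cite{Killip} applied a martingale central limit theorem to the Pr\"ufer phase, and Qu--Valk\'o \cite{QV} expressed the limiting pair correlation through trigonometric moments of its continuum analogue. Martingale approximations to Fourier coefficients appear in the work of Peligrad--Wu \cite{PW} on stationary sequences and of Najnudel--Paquette--Simm \cite{NPS} on secular coefficients.

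Three further questions seem natural. The first is to remove the restriction $k\le AN$. The second is to identify $W$, which should be a randomly rotated Fourier coefficient of the imaginary multiplicative chaos of \cite{JSW}. The third is to treat $\beta$-ensembles on the line, where the Heisenberg time varies across the spectrum.

\section{Preliminaries}\label{prelim}
\subsection{General Notations}
\begin{itemize}
\item Implied constants may depend on $\beta$, on $A$, and on any parameter declared to be fixed.
\item We write $\widehat f(j)=\frac1{2\pi}\int_0^{2\pi}f(\theta)e^{-ij\theta}\diff\theta$.
\item We put $s_n=\beta n/2$ and $\gamma_\ell=4\ell^2/\beta$.
\item The symbol $e(L)$ denotes a bounded positive function that tends to $0$ as $L\to\infty$. It depends only on fixed parameters and may change from line to line.
\end{itemize}

\subsection{Background on Pr\"ufer Phases}
Let $g_1,g_2,\dots$ be independent standard complex Gaussians, and let $\omega$ be an independent uniform point on the unit circle. Put $\F_n=\sigma(\omega,g_1,\dots,g_{n-1})$ and
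\[
a_n=\frac{g_n}{|g_n|}\big(1-e^{-|g_n|^2/s_n}\big)^{1/2}.
\]
Then $a_n$ is rotation invariant and $\Prob(|a_n|^2>x)=(1-x)^{s_n}$ for $0\le x\le1$. The map $g_n\mapsto a_n$ is $s_n^{-1/2}$-Lipschitz, and
\begin{equation}\label{coupling}
|a_n|\le s_n^{-1/2}|g_n|,\qquad a_n=s_n^{-1/2}g_n+O(n^{-3/2}|g_n|^3).
\end{equation}
Define Blaschke products $b_n$ of degree $n$ by
\[
b_1(z)=z,\qquad b_{n+1}(z)=z\,\frac{b_n(z)-a_n}{1-\overline{a_n}\,b_n(z)}.
\]
The following form of the model in \cite{KN} is due to Killip--Stoiciu \cite{KS}; see also \cite[Section 2]{Killip}.

\begin{proposition}\label{model}
The $N$ solutions of $b_N(z)=\omega$ are distributed according to \eqref{density}.
\end{proposition}

For $|a|<1$ and $|w|\le1$, set
\[
\Upsilon(a,w)=-2\Im\log(1-\overline aw),\qquad P(a,w)=\frac{1-|a|^2}{|1-\overline aw|^2}.
\]
On $|w|=1$, the derivative of $\Upsilon$ with respect to $\arg w$ is $P-1$. We have $b_n(e^{i\theta})=e^{in\theta}u_n(\theta)$ with $u_n=e^{i\varphi_n}$, where
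\begin{equation}\label{phase}
\varphi_1=0,\qquad\varphi_{n+1}(\theta)=\varphi_n(\theta)+\Upsilon\big(a_n,e^{i(n\theta+\varphi_n(\theta))}\big).
\end{equation}
For fixed $\theta$, the variable $\overline{a_n}b_n(e^{i\theta})$ is independent of $\F_n$ and has the law of $a_n$. Hence the variables $P_n(\theta)=P(a_n,b_n(e^{i\theta}))$ are independent, and
\begin{equation}\label{poisson}
\E P_n(\theta)=1,\qquad\E P_n(\theta)^2=\frac{s_n+1}{s_n-1}\quad\text{if }s_n>1.
\end{equation}
For $\ell,j\in\mathbb{Z}$, define
\[
Z_n(\ell,j)=\widehat{u_n^\ell}(j),\qquad S_n(\ell,j)=\E|Z_n(\ell,j)|^2.
\]
Then $\sum_j|Z_n(\ell,j)|^2=1$, $\overline{Z_n(\ell,j)}=Z_n(-\ell,-j)$ and $Z_n(0,j)=\mathbf 1_{j=0}$. For $\ell\ge0$, the number $Z_n(\ell,j)$ is the coefficient of $z^{j+\ell n}$ in $b_n^\ell$, so it vanishes if $j+\ell n<0$.

\subsection{An Explicit Formula for the Traces}
\begin{lemma}\label{explicit}
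Let $k\ge1$ and $j_m=k-mN$. Then
\[
Y:=\frac{\overline{T_k}}k=\sum_{m\ge0}\overline\omega^{\,m}Y_m,\qquad\text{where}\quad Y_0=i\widehat{\varphi_N}(k),\quad Y_m=\frac{Z_N(m,j_m)}m\quad(m\ge1).
\]
Consequently $\sigma_k^2:=\E|Y|^2=\sum_{m\ge0}\E|Y_m|^2$.
\end{lemma}
\begin{proof}
Let $\Phi_n=\prod_{t<n}(1-\overline{a_t}b_t)$. By induction, $\Phi_n$ and $b_n\Phi_n$ are polynomials of degree at most $n-1$ and $n$ respectively. The polynomial $(1-\overline\omega b_N)\Phi_N$ equals $1$ at the origin and vanishes at the $N$ points of Proposition \ref{model}. It is therefore $\prod_j(1-ze^{-i\theta_j})$. Now compare the coefficients of $z^k$ in the logarithms. On the circle, $i\Upsilon(a_t,b_t)$ differs from $-\log(1-\overline{a_t}b_t)$ only in its negative frequencies, which accounts for $Y_0$. The last assertion holds because $\omega$ is independent of the $Y_m$.
\end{proof}

\subsection{A Single Step of the Recursion}
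On $|w|=1$, write $e^{i\ell\Upsilon(a_n,w)}=\sum_rc_rw^r$, and put
\[
\kappa_n(\ell)=\E c_0,\qquad\pi_n(\ell,r)=\E|c_r|^2,\qquad K_{t,n}(\ell)=\prod_{t\le h<n}\kappa_h(\ell).
\]
A rotation of $g_n$ through an angle $\alpha$ multiplies $c_r$ by $e^{-ir\alpha}$. So the $c_r$ are orthogonal, and they have mean zero for $r\ne0$. Since $Z_{n+1}(\ell,j)=\sum_rc_rZ_n(\ell+r,j-rn)$, it follows that
\begin{align}
\E[Z_n(\ell,j)\mid\F_t]&=K_{t,n}(\ell)Z_t(\ell,j)\qquad(t\le n),\label{mart}\\
S_{n+1}(\ell,j)&=\sum_r\pi_n(\ell,r)S_n(\ell+r,j-rn).\label{chain}
\end{align}
Define $f_{n,\ell}(w)=(e^{i\ell\Upsilon(a_n,w)}-\kappa_n(\ell))/\ell$ for $\ell\ne0$, and $f_{n,0}(w)=i\Upsilon(a_n,w)$.

\begin{lemma}\label{step}
Uniformly in $n\ge1$ and $\ell\in\mathbb{Z}$,
\begin{equation}\label{uniform}
0\le1-\kappa_n(\ell)\ll\frac{\ell^2}n,\qquad\sum_{r\ne0}\pi_n(\ell,r)\ll\frac{\ell^2}n,\qquad\sum_{|r|\ge3}\pi_n(\ell,r)\ll\frac{\ell^6}{n^3}.
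\end{equation}
For fixed $\ell$ and large $n$, we have $\kappa_n(\ell)=1-\gamma_\ell/(2n)+O(n^{-2})$ and
\begin{equation}\label{linear}
f_{n,\ell}(w)=\frac{\overline{g_n}w-g_n\overline w}{\sqrt{s_n}}+\sum_r\rho_{n,r}w^r,\qquad\sum_r(1+r^2)\E|\rho_{n,r}|^2\ll n^{-2}.
\end{equation}
Here the $\rho_{n,r}$ are orthogonal functions of $g_n$ with mean zero.
\end{lemma}
\begin{proof}
We have $|\Upsilon|\le\pi|a_n|$ and $\Upsilon=2\Im\sum_{r\ge1}(\overline{a_n}w)^r/r$, and the law of $\Upsilon$ is symmetric. This gives the first two bounds in \eqref{uniform}. The third holds because $e^{i\ell\Upsilon}$ is within $O(|\ell a_n|^3)$ of a trigonometric polynomial of degree two. The expansion of $\kappa_n(\ell)=\E\cos\ell\Upsilon$ follows from $\E\Upsilon^2=2/s_n+O(n^{-2})$.

Next,
\begin{equation}\label{pointwise}
f_{n,\ell}(w)-(\overline{a_n}w-a_n\overline w)\ll|a_n|^2+n^{-1}.
\end{equation}
The derivative of the left side with respect to $\arg w$ is
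\[
i(P-1)e^{i\ell\Upsilon}-2i\Re(\overline{a_n}w)\ll\frac{|a_n|^2}{1-|a_n|}.
\]
Both bounds have mean square $O(n^{-2})$ once $s_n\ge3$. Parseval's identity and \eqref{coupling} now give \eqref{linear}. The last assertion follows from rotation invariance and the definition of $\kappa_n(\ell)$.
\end{proof}

In particular, for fixed $\ell$ and large $t\le n$,
\begin{equation}\label{K}
K_{t,n}(\ell)\asymp(t/n)^{\gamma_\ell/2}.
\end{equation}
Let $\Delta_n(\ell,j)$ be the $j$-th Fourier coefficient of $u_n^\ell f_{n,\ell}(b_n)$. These are martingale differences, and
\begin{equation}\label{doob}
Z_n(\ell,j)=K_{t,n}(\ell)Z_t(\ell,j)+\ell\sum_{t\le h<n}K_{h+1,n}(\ell)\Delta_h(\ell,j).
\end{equation}
By \eqref{linear}, for fixed $\ell$ and large $h$,
\begin{equation}\label{increment}
\E|\Delta_h(\ell,j)|^2\ll\frac1h\sum_{r=\pm1}S_h(\ell+r,j-rh)+\sum_r\E|\rho_{h,r}|^2S_h(\ell+r,j-rh).
\end{equation}

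\subsection{Key Estimates for the Fourier Coefficients}
\begin{lemma}\label{bessel}
We always have $K_{t,n}(\ell)^2S_t(\ell,j)\le S_n(\ell,j)$ for $t\le n$. Fix $\ell$ and $C\ge1$, and let $n$ be large. If $\mathcal J\subset\mathbb{Z}$ and $t(j)\in[n/C,n]$ for each $j\in\mathcal J$, then
\[
\sum_{j\in\mathcal J}S_{t(j)}(\ell,j)\ll\sum_{j\in\mathcal J}S_n(\ell,j)\le1.
\]
\end{lemma}
\begin{proof}
Apply Jensen's inequality to \eqref{mart}, and then use \eqref{K}.
\end{proof}

\begin{lemma}\label{anti}
Fix $\ell\ne0$, and let
\[
\varpi_\ell(\delta)=\limsup_{n\to\infty}\ \sup_{\mathcal J}\sum_{j\in\mathcal J}S_n(\ell,j),
\]
where $\mathcal J$ runs over intervals of length at most $\delta n$. Then $\varpi_\ell(\delta)\to0$ as $\delta\to0$. In particular, $\sup_jS_n(\ell,j)\to0$ as $n\to\infty$.
\end{lemma}
\begin{proof}
Take $t=\lceil\varepsilon n\rceil$ in \eqref{doob}. By \eqref{increment} and Lemma \ref{bessel},
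\[
S_n(\ell,j)\le K_{t,n}(\ell)^2S_t(\ell,j)+O_\varepsilon(1/n).
\]
Thus $\varpi_\ell(\delta)\le O(\varepsilon^{\gamma_\ell})+O_\varepsilon(\delta)$. Let $\delta\to0$ and then $\varepsilon\to0$.
\end{proof}

From now on, let $\eta=\min\{\frac12,\frac\beta8\}$ and $p=1+\eta$.

\begin{lemma}\label{upper}
Uniformly in $\ell$, $n$ and $J>0$, we have $\sum_{|j|\ge J}S_n(\ell,j)\ll(|\ell|n/J)^p$.
\end{lemma}
\begin{proof}
Fix $\theta$ and put $y_n=n+\varphi_n'(\theta)$. Then $y_1=1$ and $y_{n+1}=1+P_ny_n$, with $P_n$ independent of $y_n$. Since $\eta<s_1$, we have $\E P_n^p\ll\E(1-|a_n|)^{-\eta}<\infty$ for all $n$. For large $n$, H\"older's inequality and \eqref{poisson} give
\[
\|P_n\|_p\le\E P_n^p\le(\E P_n^2)^\eta\le1+\frac1{2n}+O(n^{-2}).
\]
Hence $\|y_n\|_p\ll\sum_{t\le n}(n/t)^{1/2}\ll n$, and so $\|\varphi_n'(\theta)\|_p\ll n$. As $|u_n|=1$ and $p\le2$, we deduce that
\[
\sum_j|e^{ijy}-1|^2S_n(\ell,j)\ll\E\int_0^{2\pi}|u_n^\ell(\theta+y)-u_n^\ell(\theta)|^p\diff\theta\ll|\ell ny|^p.
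\]
Average this over $0\le y\le4/J$.
\end{proof}

\begin{lemma}\label{lower}
Fix $B\ge1$. For large $n$ and uniformly in $\ell\ge1$, we have $\sum_{j+\ell n\le Bn}S_n(\ell,j)\ll\ell^{-10}$.
\end{lemma}
\begin{proof}
By Parseval's identity, it is enough to prove that $\E|b_n(z)|^{2\ell}\ll\ell^{-10}$ when $|z|^2=1-1/n$. Put $D_t=1-|b_t(z)|^2$ and $Q_t=P(a_t,b_t(z))$. Then $D_{t+1}=1/n+|z|^2Q_tD_t$, so
\[
D_n\gg\frac1n\sum_{n/2\le t\le n}\ \prod_{t\le h<n}Q_h.
\]
Averaging first over $\arg a_h$, we find that $\E[Q_h^{-10}\mid\F_h]\le1+O(1/h)$ for large $h$. By convexity, $\E D_n^{-10}\ll1$. Finally, $|b_n(z)|^{2\ell}\le e^{-\ell D_n}\ll(\ell D_n)^{-10}$.
\end{proof}

\begin{lemma}\label{positive}
Fix $\ell\ge1$ and $B\ge1$. If $n$ is large and $n/B\le j+\ell n\le Bn$, then $S_n(\ell,j)\gg1/n$.
\end{lemma}
\begin{proof}
Consider the Markov chain $\ell_n=\ell,\ell_{n-1},\dots,\ell_1$ in which $\ell_t=\ell_{t+1}+r$ with probability $\pi_t(\ell_{t+1},r)$. The state $0$ is absorbing. By \eqref{chain}, $S_n(\ell,j)$ is the probability that $\sum_t\ell_t$ equals $D:=j+\ell n$. For $t\ge n/2$ and bounded positive states, Lemma \ref{step} shows that each of the steps $\pm1$ has probability $\asymp1/n$, and that the chain stays put with probability $1-O(1/n)$.

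Let $H=\max\{\ell,\lceil4B\rceil\}$, $\delta=1/(8B)$ and $w=\lfloor\delta n/(4H)\rfloor$. With probability $\gg1$, the chain climbs by unit steps to $H$ during its first $w$ steps, stays there for $\lfloor(D-\delta n)/H\rfloor$ further steps, and descends by unit steps to $1$ during the next $w$ steps. The sum of its states then falls short of $D$ by an amount between $\delta n/2-H$ and $\delta n+H$. With conditional probability $\gg1/n$, it remains at $1$ for exactly that many steps and then drops to $0$. All of this takes fewer than $n/2$ steps.
\end{proof}

\section{Second Moments: Proof of Theorem \ref{variance}}\label{moments}
Throughout this section, $k\le AN$ is large. We first dispose of the large values of $m$ in Lemma \ref{explicit}.

\begin{lemma}\label{harmonics}
Uniformly for $M\ge4A+4$, we have $\sum_{m>M}\E|Y_m|^2\ll1/(MN)$.
\end{lemma}
\begin{proof}
It suffices to show that $S_N(m,j_m)\ll1/N$ uniformly for $m>4A+4$. For $m>N^{1/10}$ this follows from Lemma \ref{lower}, so assume that $m\le N^{1/10}$. At $t=\lceil N/2\rceil$ we have $j_m+mt<0$, and hence $S_t(m,j_m)=0$. By \eqref{chain} and \eqref{uniform},
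\[
S_N(m,j_m)\ll\frac{m^2}N\sum_{1\le|r|\le2}\ \sum_{N/2\le n<N}S_n(m+r,j_m-rn)+\frac{m^6}{N^2}.
\]
Fix $r$ and put $\ell=m+r$. Split the range of $n$ into $O(m^2)$ intervals of length at most $N/m^2$. If $n'$ is the right endpoint of the interval containing $n$, then $K_{n,n'}(\ell)\gg1$ by \eqref{uniform}. Also,
\[
(j_m-rn)+\ell n'=k-m(N-n)+\ell(n'-n)\le(A+1)N.
\]
The first part of Lemma \ref{bessel} and Lemma \ref{lower} show that each interval contributes $O(m^{-10})$ to the inner sum. Thus $S_N(m,j_m)\ll m^{-6}/N+m^6/N^2\ll1/N$.
\end{proof}

Now fix $m\ge0$ and a large power of two $n_0$. Let $L$ run over the powers of two in $[1,N]$, and let $I_L$ be the set of integers in $[L,2L)\cap[n_0,N)$. With $J_m=1+|j_m|$, define
\[
\mu_m(L)=\frac1L\Big(\frac LN\Big)^{\gamma_m},\qquad x_m(L)=\min\Big\{1,\frac L{J_m}\Big\},\qquad\Lambda_m=\frac1N+N^{-\gamma_m}\sum_{J_m\le n\le N}n^{\gamma_m-2}.
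\]
Summing separately over $L\le J_m$ and $L>J_m$, we see that for each fixed $q>1$,
\begin{equation}\label{sumL}
\sum_L\mu_m(L)x_m(L)^q\ll\Lambda_m.
\end{equation}
By \eqref{doob} for $m\ge1$, and by \eqref{phase} for $m=0$, there is an orthogonal decomposition
\begin{equation}\label{decomp}
Y_m=\E[Y_m\mid\F_{n_0}]+\sum_{n_0\le n<N}D_{n,m},\qquad D_{n,m}=K_{n+1,N}(m)\Delta_n(m,j_m).
\end{equation}
The Gaussian part of $D_{n,m}$ is
\[
G_{n,m}=\frac{K_{n+1,N}(m)}{\sqrt{s_n}}\big(\overline{g_n}X_{n,m}^+-g_nX_{n,m}^-\big),\qquad X_{n,m}^\pm=Z_n(m\pm1,j_m\mp n).
\]
Note that $X_{n,0}^-=0$, since $\overline{b_n}$ has no positive frequencies.

\begin{lemma}\label{dyadic}
For fixed $m\ge0$, uniformly in $k$ and $N$,
\begin{align}
\E\big|\E[Y_m\mid\F_{n_0}]\big|^2&\ll\mu_m(1)x_m(1)^p,\label{early}\\
\sum_{n\in I_L}\E|X_{n,m}^\pm|^2&\ll x_m(L)^p,\label{Xbound}\\
\sum_{n\in I_L}\E|D_{n,m}-G_{n,m}|^2&\ll\mu_m(L)\min\{e(L),x_m(L)^p\}.\label{remainder}
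\end{align}
\end{lemma}
\begin{proof}
For $m\ge1$, \eqref{early} follows from \eqref{mart}, \eqref{K} and Lemma \ref{upper}. For $m=0$, Lemma \ref{upper} bounds its left side by
\[
\sum_{n<n_0}\sum_{r\ge1}\frac{\E|a_n|^{2r}}{r^2}S_n(r,k-rn)\ll k^{-p}\sum_{n<n_0}\E\sum_{r\ge1}r^{\eta-1}|a_n|^{2r}\ll k^{-p},
\]
since $\eta<s_1$. The estimate \eqref{Xbound} follows from Lemmas \ref{bessel} and \ref{upper}, because $|j_m\mp n|\ge|j_m|/2$ when $|j_m|\ge4L$.

By \eqref{linear}, the left side of \eqref{remainder} is
\[
\ll(L/N)^{\gamma_m}\sum_{n\in I_L}\sum_r\E|\rho_{n,r}|^2S_n(m+r,j_m-rn).
\]
We have $S_n(m+r,j_m-rn)\ll(1+r^2)x_m(L)^p$. This follows from Lemma \ref{upper} if $|r|n<|j_m|/2$, and from $S_n\le1$ otherwise. So we obtain the bound $\mu_m(L)x_m(L)^p$.

For the other bound, fix a large $R$. The terms with $|r|>R$ contribute $O(\mu_m(L)/R^2)$. Those with $|r|\le R$ and $m+r\ne0$ contribute $o(\mu_m(L))$ as $L\to\infty$, by Lemma \ref{anti}. The term $r=-m$ is nonzero for at most one $n$, and contributes $O(\mu_m(L)/L)$. Since $R$ is arbitrary, \eqref{remainder} follows.
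\end{proof}

\begin{proposition}\label{size}
For fixed $m\ge0$, we have $\E|Y_m|^2\ll\Lambda_m\ll\sigma_k^2$. If $J_m\le N/8$, then $\E|Y_m|^2\asymp\Lambda_m$.
\end{proposition}
\begin{proof}
The upper bound follows from \eqref{decomp}, Lemma \ref{dyadic} and \eqref{sumL}. For the lower bound, keep only the coefficient of $w$ in $f_{n,m}$. By orthogonality and \eqref{linear},
\[
\E|D_{n,m}|^2\gg(n/N)^{\gamma_m}n^{-1}S_n(m+1,j_m-n).
\]
Lemma \ref{positive} gives $S_n(m+1,j_m-n)\gg1/n$ for all large $n\ge2J_m$ if $m\ge1$, and for $2k\le n\le4k$ if $m=0$. Summing over $n$, we get $\E|Y_m|^2\gg\Lambda_m$ when $J_m\le N/8$.

When $J_m>N/8$ we have $\Lambda_m\ll1/N$, so it remains to check that $\sigma_k^2\gg1/N$. If $J_0\le N/8$, this follows from the case $m=0$ above. Otherwise, $\E|Y_1|^2=S_N(1,k-N)\gg1/N$ by Lemma \ref{positive}.
\end{proof}

\subsection*{Proof of Theorem \ref{variance}}
By Lemma \ref{harmonics} and Proposition \ref{size}, $\E|T_k|^2\asymp k^2\sum_{m\le4A+4}\Lambda_m$. Unless $m$ is nearest to $k/N$, we have $J_m\ge N/2$ and $\Lambda_m\asymp1/N$. For the nearest $m$, the quantity $\Lambda_m$ has order $1/N$, $N^{-1}\log(2+N/J_m)$ or $N^{-\gamma_m}J_m^{\gamma_m-1}$, according as $\gamma_m>1$, $\gamma_m=1$ or $\gamma_m<1$. \qed

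\section{Concentration of Quadratic Sums}\label{concentration}
\subsection{Averages over the Circle}
\begin{lemma}\label{average}
Fix $\ell,\ell'\in\mathbb{Z}$ and $C>0$. Let $R$ be the $j$-th Fourier coefficient of $\theta\mapsto u_n(\theta+y)^\ell u_n(\theta)^{\ell'}$. As $n\to\infty$, uniformly in $|y|\le C/n$ and $j\in\mathbb{Z}$, we have $\E|R-\E R|\to0$. Moreover, $\E R\to0$ uniformly, provided that $(\ell+\ell',j)\ne(0,0)$.
\end{lemma}
\begin{proof}
Fix a small $\varepsilon>0$ and put $t_0=\lceil\varepsilon n\rceil$.

\smallskip\noindent\textbf{Step 1: The conditional mean.}
Let $H(x,x')$ be the expectation of $u_n(\theta+y)^\ell u_n(\theta)^{\ell'}$ when \eqref{phase} is started from $\varphi_{t_0}(\theta+y)=x$ and $\varphi_{t_0}(\theta)=x'$. Replacing each $a_t$ by $a_te^{i(t\theta+c)}$, we see that $H$ does not depend on $\theta$, and that $H(c,c)=e^{i(\ell+\ell')c}H(0,0)$.

The derivative of $\varphi_n(\theta+y)$ with respect to $x$ is $\prod_{t_0\le t<n}P_t(\theta+y)$, which is positive with mean one. Hence $|H(x,x')-H(x',x')|\le|\ell||x-x'|$. The proof of Lemma \ref{upper} gives $\E|\varphi_{t_0}(\theta+y)-\varphi_{t_0}(\theta)|\ll t_0|y|\ll\varepsilon$. Therefore
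\[
\E\big|\E[R\mid\F_{t_0}]-H(0,0)Z_{t_0}(\ell+\ell',j)\big|\ll\varepsilon.
\]
If $\ell+\ell'=0$, then $Z_{t_0}(\ell+\ell',j)=\mathbf 1_{j=0}$. Otherwise it tends to $0$ in mean square, uniformly in $j$, by Lemma \ref{anti}. Since $\varepsilon$ is arbitrary, it remains to show that the conditional variance of $R$ given $\F_{t_0}$ tends to $0$ in mean.

\smallskip\noindent\textbf{Step 2: The conditional variance.}
Here constants may depend on $\varepsilon$. By the Gaussian Poincar\'e inequality and the Lipschitz bound for $g_t\mapsto a_t$,
\begin{equation}\label{poincare}
\E\big|R-\E[R\mid\F_{t_0}]\big|^2\ll\frac1n\sum_{t_0\le t<n}\E\big(|\partial_{a_t}R|^2+|\partial_{\overline{a_t}}R|^2\big).
\end{equation}
The chain rule gives $\partial_{\overline{a_t}}\varphi_n(\theta)=-ie^{it\theta}\Psi_t(\theta)$, where
\[
\Psi_t(\theta)=\frac{u_t(\theta)}{1-\overline{a_t}b_t(e^{i\theta})}\prod_{t<h<n}P_h(\theta),
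\]
and $\partial_{a_t}\varphi_n$ is its conjugate. So each derivative in \eqref{poincare} is bounded by a constant times a sum of two terms $|\widehat{\Theta\Psi_t}(-t)|$. In each term, $\Theta$ is a random unimodular function that does not depend on $t$.

At a fixed $\theta$, the variables $\overline{a_h}b_h(e^{i\theta})$ are independent. Thus \eqref{poisson} and $\E\Upsilon^2\ll1/n$ give
\[
\E|\Psi_t(\theta)|^2\ll1,\qquad\E|\Psi_t(\theta)-\Psi_{t'}(\theta)|^2\ll\frac{1+|t-t'|}n\qquad(t_0\le t,t'<n).
\]
Split $[t_0,n)$ into $O(\sqrt n)$ blocks of length at most $\sqrt n$. On each block, replace $\Psi_t$ by its value at the left endpoint and apply Parseval's identity to the sum over $t$. The replacements and the resulting sums both contribute $O(n^{-1/2})$ to \eqref{poincare}.
\end{proof}

\subsection{Sums along Moving Frequencies}
Fix $\varepsilon>0$, an integer $m\ge0$ and a sign $\nu=\pm1$. Call the sequence
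\[
X_n=Z_n(m+\nu,j-\nu n),\qquad L\le n\le2L,
\]
\emph{admissible} if $m\ge1$, or if $m=0$, $\nu=1$ and $j\ge\varepsilon L$. We first show that $u_n$ may be frozen on short blocks.

\begin{lemma}\label{freeze}
Let $X_n$ be admissible, and suppose that $\max\{L,n-\delta L\}\le t(n)\le n$. Then, uniformly in $j$ and in the choice of $t(n)$,
\[
\lim_{\delta\to0}\ \limsup_{L\to\infty}\sum_{L\le n\le2L}\E|X_n-Z_{t(n)}(m+\nu,j-\nu n)|^2=0.
\]
\end{lemma}
\begin{proof}
Put $\ell=m+\nu$. We may assume that $\ell\ne0$ and $\delta<\varepsilon$. Apply \eqref{doob} between the times $t(n)$ and $n$. Since $K_{t(n),n}(\ell)=1+O(\delta)$, replacing this factor by $1$ costs $O(\delta^2)$ in total, by Lemma \ref{bessel}.

We bound the increments by \eqref{increment}. Summing first over $n$ for each $h$, we see that the terms involving $\rho_{h,r}$ contribute $O(1/L)$. With $v=n-h$, the other terms contribute
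\[
\ll\frac1L\sum_{L\le h\le2L}\ \sum_{1\le v\le\delta L}\Big(S_h\big(m+2\nu,j-\nu(2h+v)\big)+S_h(m,j-\nu v)\Big).
\]
In the first summand, fix $v$ and apply Lemma \ref{bessel} to the sum over $h$. This gives $O(\delta)$. In the second, fix $h$ and sum over $v$. This gives $O(\varpi_m(\delta))+o(1)$ if $m\ge1$, and $0$ if $m=0$, because then $j>\delta L$. Lemma \ref{anti} completes the proof.
\end{proof}

\begin{proposition}\label{bracket}
Let $X_n$ and $X_n'$ be admissible, with parameters $(m,\nu,j)$ and $(m',\nu',j')$. For an interval $I\subset[L,2L]$, put
\[
\mathcal S=\sum_{n\in I}X_n\overline{X_n'}\quad\text{if }\nu=\nu',\qquad\mathcal S=\sum_{n\in I}X_nX_n'\quad\text{if }\nu\ne\nu'.
\]
Then $\E|\mathcal S-\E\mathcal S|\le e(L)$, uniformly in $j$, $j'$ and $I$. Unless $(m,\nu,j)=(m',\nu',j')$, we also have $\E|\mathcal S|\le e(L)$.
\end{proposition}
\begin{proof}
In both cases, we may write
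\[
\mathcal S=\sum_{n\in I}Z_n(\ell,j-\nu n)Z_n(\ell',j''+\nu n),\qquad\ell=m+\nu.
\]
If $\nu=\nu'$, then $(\ell+\ell',j+j'')=(m-m',j-j')$. If $\nu\ne\nu'$, then $\ell+\ell'=m+m'\ge1$. So $(\ell+\ell',j+j'')$ vanishes only when the two triples coincide.

If $\ell\ell'=0$, at most one term of $\mathcal S$ is nonzero. When $\ell=\ell'=0$, this term is deterministic and vanishes unless $j+j''=0$. Otherwise it tends to $0$ in mean by Lemma \ref{anti}.

Now let $\ell\ell'\ne0$. Split $I$ into $O(1/\delta)$ blocks $B$ of length at most $\delta L$, and on each block replace $Z_n$ by $Z_t$, where $t=\min B$. By Cauchy--Schwarz and Lemmas \ref{bessel} and \ref{freeze}, the error in mean tends to $0$ when $L\to\infty$ and then $\delta\to0$. It therefore suffices to treat one frozen block, with $\delta$ fixed.

Let $\chi$ be the convolution of $\mathbf 1_B$ with the uniform distribution on $\{1,\dots,\lceil\delta'L\rceil\}$. Replacing $\mathbf 1_B$ by $\chi$ costs $O(\varpi_\ell(2\delta')^{1/2})+o(1)$ in mean, again by Cauchy--Schwarz. We have
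\[
\chi(n)=\int_{-\pi}^{\pi}F(y)e^{iny}\diff y,\qquad F(y)\ll\min\Big\{L,\frac1{\delta'Ly^2}\Big\}.
\]
Let $R(y)$ be the Fourier coefficient of $u_t(\theta-\nu y)^\ell u_t(\theta)^{\ell'}$ at $j+j''$. Then
\[
\sum_{n\in\mathbb{Z}}\chi(n)Z_t(\ell,j-\nu n)Z_t(\ell',j''+\nu n)=\int_{-\pi}^{\pi}F(y)e^{i\nu jy}R(y)\diff y.
\]
Since $|R(y)|\le1$, the range $|y|>C/L$ contributes $O(1/(\delta'C))$. Lemma \ref{average} applies on the remaining range, where $\int|F|\ll C$. Letting $L\to\infty$, $C\to\infty$ and $\delta'\to0$, in this order, proves both assertions.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{mainproof}
Put $q=(1+p)/2$, so that $1<q<p$. Suppose that $k$ satisfies \eqref{nonres}. We claim that for each fixed $m\ge0$ and each function $e(L)$,
\begin{equation}\label{negligible}
\mu_m(1)x_m(1)^q+\sum_Le(L)\mu_m(L)x_m(L)^q=o(\sigma_k^2).
\end{equation}
By \eqref{sumL} and Proposition \ref{size}, it suffices to treat bounded $L$, that is, to check that $N^{-\gamma_m}J_m^{-q}=o(\Lambda_m)$. This is clear if $\gamma_m>1$. If $\gamma_m=1$, it holds because $J_m\log(2+N/J_m)\to\infty$. If $\gamma_m<1$, it holds because $\Lambda_m\gg N^{-\gamma_m}J_m^{\gamma_m-1}$ and $J_m\to\infty$. This is the only use of \eqref{nonres} beyond the largeness of $k$.

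We shall pass from the exponent $p$ to the exponent $q$ by means of
\begin{equation}\label{interpolate}
\min\{e,x^p\}\le e^{1-q/p}x^q.
\end{equation}

\smallskip\noindent\textbf{Step 1: Reduction to Gaussian increments.}
Fix $M\ge4A+4$, and choose one $n_0$ for all $m\le M$. Let
\[
G(k)=\sum_{n_0\le n<N}\ \sum_{m\le M}\overline\omega^{\,m}G_{n,m}.
\]
By Lemmas \ref{harmonics} and \ref{dyadic}, together with \eqref{negligible}, \eqref{interpolate} and $\sigma_k^2\gg1/N$,
\begin{equation}\label{approx}
\E|Y-G(k)|^2\le\big(O(1/M)+o(1)\big)\sigma_k^2.
\end{equation}
The constant in $O(1/M)$ does not depend on $M$.

Fix $\zeta_1,\dots,\zeta_d\in\mathbb{C}$, and display the dependence on $k_h$ in the notation. Then
\[
\mathcal G:=\sum_{h=1}^d\frac{\Re(\overline{\zeta_h}G(k_h))}{\sigma_{k_h}}=\sum_{n_0\le n<N}\frac{\Re(\overline{g_n}H_n)}{\sqrt{s_n}},
\]
where
\[
H_n=\sum_{h=1}^d\sum_{m\le M}\frac{K_{n+1,N}(m)}{\sigma_{k_h}}\Big(\overline{\zeta_h}\,\overline\omega^{\,m}X_{n,m}^+(k_h)-\zeta_h\,\omega^m\overline{X_{n,m}^-(k_h)}\Big)
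\]
is $\F_n$-measurable. Thus $\mathcal G$ is a martingale with conditionally Gaussian increments. The sum of their conditional variances is $V=\sum_n|H_n|^2/(2s_n)$.

\smallskip\noindent\textbf{Step 2: Concentration of $V$.}
Expand $|H_n|^2$ into finitely many products, indexed by pairs of triples $(k,m,\nu)$ and $(k',m',\nu')$. Apart from a bounded factor and the factor $1/(\sigma_k\sigma_{k'})$, each product gives a sum as in Proposition \ref{bracket}, with the weights
\[
w_n=s_n^{-1}K_{n+1,N}(m)K_{n+1,N}(m').
\]
Write $\mu,x$ and $\mu',x'$ for the values of $\mu_m(L),x_m(L)$ attached to the two triples. On $I_L$, the maximum and the total variation of $w_n$ are $O(\sqrt{\mu\mu'})$.

Subtract the mean if the triples are equal, noting that $\omega$ does not occur in such a term. Since the $k_h$ are distinct, unequal triples have unequal parameters $(m,\nu,j_m)$. Partial summation and Proposition \ref{bracket} bound the contribution of $I_L$ in mean by $e(L)\sqrt{\mu\mu'}$. Cauchy--Schwarz and \eqref{Xbound} bound it by $O(\sqrt{\mu\mu'}\,(xx')^{p/2})$. By \eqref{interpolate}, it is therefore at most
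\[
e(L)\,(\mu x^q)^{1/2}(\mu'x'^{\,q})^{1/2}.
\]
The sum of this over $L$ is $o(\sigma_k\sigma_{k'})$, by Cauchy--Schwarz and \eqref{negligible}.

This argument omits the non-admissible ranges, where $m=0$ and $L>k/\varepsilon$, or $m'=0$ and $L>k'/\varepsilon$. Since $\sum_{L>k/\varepsilon}\mu_0(L)\ll\varepsilon/k\ll\varepsilon\sigma_k^2$, the second bound shows that they contribute $O(\sqrt\varepsilon\,\sigma_k\sigma_{k'})$. As $\varepsilon$ is arbitrary, we conclude that $\E|V-v_N|\to0$, where, by \eqref{approx},
\[
v_N=\sum_{h=1}^d\frac{|\zeta_h|^2\,\E|G(k_h)|^2}{2\sigma_{k_h}^2}=\frac12\sum_{h=1}^d|\zeta_h|^2+O(M^{-1/2})+o(1).
\]

\smallskip\noindent\textbf{Step 3: Conclusion.}
Stop the martingale just before its accumulated conditional variance would exceed $v_N+1$. Let $\mathcal G^*$ and $V^*$ be the stopped quantities. They agree with $\mathcal G$ and $V$ with probability $1-o(1)$. Since the increments are conditionally Gaussian, $\E\exp(i\mathcal G^*+V^*/2)=1$. By bounded convergence, $\E e^{i\mathcal G}=e^{-v_N/2}+o(1)$. Now use \eqref{approx}, and let $N\to\infty$ and then $M\to\infty$. This gives
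\[
\E\exp\bigg(i\sum_{h=1}^d\frac{\Re(\zeta_hT_{k_h})}{k_h\sigma_{k_h}}\bigg)\longrightarrow\exp\bigg(-\frac14\sum_{h=1}^d|\zeta_h|^2\bigg).
\]
The limit is the characteristic function of $d$ independent standard complex Gaussians. \qed

\section{Resonant Times: Proof of Theorem \ref{resonant}}\label{resproof}
Put $k=mN+j$ and $\gamma=\gamma_m<1$. For $n\ge n_0$, let $W_n=Z_n(m,j)/K_{n_0,n}(m)$. By \eqref{mart}, this is a martingale, and it does not depend on $N$. Proposition \ref{size} and \eqref{K} give $\E|W_N|^2\asymp1$. So $W_n$ converges in $L^2$ to a limit $W_\infty$ with $\E|W_\infty|^2>0$.

By Lemma \ref{step}, $N^{\gamma/2}K_{n_0,N}(m)$ tends to a constant $c_0>0$. By Lemma \ref{harmonics} and Proposition \ref{size}, the terms of $Y$ other than $\overline\omega^{\,m}Y_m$ hav
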